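\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Fourier--Mukai partners, Hilbert schemes and projective duality}
\author{Claude}
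\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Fourier--Mukai partner of a Calabi--Yau threefold $X$ is stably birational to a component of the Hilbert scheme of smooth curves on $X$, and is its maximal rationally connected quotient. The stable birationality extends to all regular varieties of dimension at least three. We also prove a converse to projective duality for Calabi--Yau linear sections of any codimension. Under a divisibility condition, a family of partners without multiple fibers is either birational to an \'etale cover of the given family or consists of orthogonal linear sections. The double quintic symmetroid is the only non-trivial such partner of the Reye congruence.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Smooth projective varieties with equivalent derived categories are called Fourier--Mukai partners. Every partner of a surface is a moduli space of stable sheaves on it \cite{Or,BM,Ka}, and there are related results for threefolds of positive Kodaira dimension \cite{To}. For Calabi--Yau threefolds our knowledge comes from examples. Hosono and Takagi \cite{HT1} found through mirror symmetry that the Reye congruence in $\mP^4$ is accompanied by a double quintic symmetroid, and they proved the derived equivalence in \cite{HT2}. This pair shares two features with the Grassmannian--Pfaffian pair \cite{BCa}. First, one threefold parametrizes curves on the other. Second, the two are orthogonal linear sections, as in Kuznetsov's homological projective duality \cite{Ku,Re}. All these works, and recent ones such as \cite{KRS}, start from projective geometry and produce an equivalence. Here we start from an equivalence, with no information on its kernel, and recover the two features.

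In Section 2 we treat the first. Let $X$ be any smooth projective variety of dimension at least three with $H^1(\sO_X)=0$, and let $Y$ be any partner of $X$. We find an open subset of the Hilbert scheme of $X$ which is stably birational to $Y$ and maps smoothly onto $Y$ with unirational fibers. Thus the description of partners by moduli of stable sheaves holds in all these cases up to a rational factor. The tools are syzygies and Bourbaki sequences. Their effect on deformations of sheaves has been studied in \cite{MP,Kl,FM}, and we apply them to complexes of arbitrary length.

Sections 3 and 4 treat the second feature. Let $X$ be the generic Calabi--Yau linear section of a Fano variety $Z\subset\mP(V)$. It is defined over the function field of a Grassmannian. We assume that the Euler characteristics of sheaves on $X$ have a common divisor greater than two, and we consider partners $Y$ over the same field without multiple fibers. We prove that $Y$ is either birational to an \'etale cover of $X$, or is the orthogonal linear section of a variety $W\to\mP(V^*)$. We construct $W$ from an extremal contraction, and we locate its image by showing that the canonical measures of $Z$ and $W$ are Fourier transforms of each other. The link between the Fourier transform and projective duality is classical \cite{Bry}, and densities on dual cones are studied in \cite{KO}.

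The paper \cite{HT1} asks for a framework that accounts for the double covering, and suggests that there are similar pairs in higher odd dimensions. In Section 5 we show that, for partners in the above sense, both the covering and the shift from $Z$ to its singular locus are forced. We also show that there is no non-trivial smooth partner of this kind in dimension $q-2$ when $q\geq7$ is an odd prime power.

Our main results are Theorems \ref{thm:hilb}, \ref{thm:dual} and \ref{thm:reye}. Their limits are discussed in (5-3). We work over $\mC$ unless another field is specified.

\section{{\bf Partners and Hilbert schemes}}

In this section $X$ is a smooth projective variety of dimension $n\geq3$ with $H^1(\sO_X)=0$, and $\sO(1)$ is a very ample line bundle on $X$.

\vskip0.3cm\noindent
{\bf (2-1)} {\it Modular families}:
Let $S$ be a smooth irreducible quasi-projective variety and $\sE$ a perfect complex on $X\times S$, with integral functor $\Phi_\sE$. For $s\in S$ we set $E_s=\Phi_\sE(\sO_s)$. The functor induces the Kodaira--Spencer map
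\[
\kappa_\sE\colon T_sS=\Ext^1(\sO_s,\sO_s)\longrightarrow\Ext^1(E_s,E_s).
\]
A morphism of kernels gives a natural transformation, so it commutes with these maps up to sign. We call $\sE$ {\it modular} if the $E_s$ are non-zero and pairwise non-isomorphic, and $\kappa_\sE$ is bijective for every $s$. The kernel of an equivalence $D^b(Y)\to D^b(X)$, which exists by \cite{Or}, is modular with $S=Y$.

\begin{proposition}\label{prop:bundle}
If $X\times S$ carries a modular complex, then it carries a modular vector bundle of rank at least two.
\end{proposition}

\begin{proof}
After a shift, we represent $\sE$ by a complex of vector bundles $\sE^{-k}\to\cdots\to\sE^0$. Take $a$ so large that, for all $s$ and $j$, the bundles $E^j_s(a)$ and $E^j_s(a)\otimes\omega_X$ are globally generated and have no higher cohomology. Since $n\geq3$, Serre duality gives
\begin{equation}\label{eqn:van}
\Ext^i(E_s,\sO(-a))=H^{n-i}(E_s(a)\otimes\omega_X)^*=0\qquad(i\leq2).
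\end{equation}
Put $\sF=\sO(-a)\boxtimes pr_{S*}\sE^0(a)$ and complete the evaluation map to a triangle
\[
\sE'\longrightarrow\sF\longrightarrow\sE\xrightarrow{\ \partial\ }\sE'[1].
\]
As $\sF\to\sE^0$ is surjective, $\sE'$ is represented by vector bundles in degrees $[-k+1,0]$ if $k\geq1$, and is a vector bundle if $k=0$. We show that $\sE'$ is modular. We fix $s$ and omit it from the notation.

By (\ref{eqn:van}), the map $\Hom(F,\sO(-a))\to\Hom(E',\sO(-a))$ is bijective. Hence $E'\to F$ is the canonical map $E'\to\Hom(E',\sO(-a))^*\otimes\sO(-a)$. So $E'$ determines its cone $E$ up to isomorphism, and $E'\neq0$.

Next consider
\[
\Ext^1(E,E)\xrightarrow{\ \partial_*\ }\Ext^2(E,E')\xleftarrow{\ \partial^*\ }\Ext^1(E',E').
\]
The map $\partial_*$ is bijective by (\ref{eqn:van}). We have $\Ext^1(F,E')=0$, because $\Hom(F,F)\to\Hom(F,E)$ is surjective and $\Ext^1(F,F)=0$. Hence $\partial^*$ is injective. Since $\partial^*\kappa_{\sE'}=\pm\partial_*\kappa_\sE$ is bijective, so is $\kappa_{\sE'}$.

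After $k$ such steps we reach a vector bundle. One more step with $a\gg0$ makes its rank at least two.
\end{proof}

\vskip0.3cm\noindent
{\bf (2-2)} {\it Degeneracy loci}:
We now pass from vector bundles to subvarieties.

\begin{proposition}\label{prop:hilb}
Suppose that $X\times S$ carries a modular complex. Then there are a smooth irreducible open subscheme $\sH\subset\Hilb X$ and a smooth surjective morphism $\pi\colon\sH\to S$ with unirational fibers such that:
\begin{enumerate}[(1)]
\item $\sH$ parametrizes normal subvarieties of codimension two, which are smooth if $n\leq5$;
\item $\sH$ is stably birational to $S$ over $S$;
\item $C\mapsto I_C$ is an open immersion of $\sH$ into the moduli space of stable sheaves on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sE$ be a modular vector bundle of rank $\rho\geq2$. Choose $a$ as in the previous proof, and so that every $E_s(a)$ is ample. Consider the Grassmann bundle over $S$ of pairs $(s,A)$, where $A\subset H^0(E_s(a))$ has dimension $\rho-1$. Let $C$ be the degeneracy scheme of $F:=A\otimes\sO(-a)\to E_s$.

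For each $s$ and general $A$, Kleiman transversality shows that $C$ is Cohen--Macaulay of codimension two, and is smooth outside a subset of codimension six in $X$. It is non-empty and connected by the Fulton--Lazarsfeld theorem \cite[Theorem 7.2.1]{La}. So the open set $B$ of pairs for which $C$ is as in (1) surjects onto $S$. On $B$ we have the Hilbert--Burch sequence
\begin{equation}\label{eqn:HB}
0\longrightarrow F\longrightarrow E_s\xrightarrow{\ e\ }J\longrightarrow0,\qquad J=I_C\otimes D.
\end{equation}
The line bundle $D$ is independent of $(s,A)$, since $\Pic X$ is discrete. The schemes $C$ form a flat family, which defines $B\to\Hilb X$.

We claim that the Kodaira--Spencer map $T_{(s,A)}B\to\Ext^1(J,J)$ is surjective. There is an exact sequence
\[
\Hom(F,J)\longrightarrow\Ext^1(J,J)\xrightarrow{\ e^*\ }\Ext^1(E_s,J).
\]
Since $\Ext^1(F,F)=0$, the first term is the tangent space $\Hom(F,E_s)/\Hom(F,F)$ of the Grassmannian. On it the Kodaira--Spencer map is the first arrow, up to sign. By (\ref{eqn:van}), $e_*$ identifies $\Ext^1(E_s,E_s)=T_sS$ with the last term, and the induced map $T_{(s,A)}B\to T_sS$ is the projection. This proves the claim.

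The tangent space $\Hom(I_C,\sO_C)$ of $\Hilb X$ injects into $\Ext^1(I_C,I_C)$, because $\Hom(I_C,I_C)=\Hom(I_C,\sO_X)=\mC$. Hence these two spaces coincide, and $B\to\Hilb X$ is surjective on Zariski tangent spaces. As $B$ is smooth, the image $\sH$ is open and smooth, and $B\to\sH$ is a smooth morphism. The map $C\mapsto I_C$ is injective, and bijective on tangent spaces, which gives (3).

By (\ref{eqn:van}) we have $\Ext^1(J,\sO(-a))=\Hom(F,\sO(-a))$. Thus (\ref{eqn:HB}) is the universal extension of $J$ by $\sO(-a)$, so $C$ determines $E_s$ and hence $s$. The two maps from the reduced scheme $B\times_\sH B$ to $S$ therefore agree, and $B\to S$ descends to $\pi\colon\sH\to S$. It is smooth and surjective, and its fibers are dominated by open subsets of Grassmannians.

Finally, the fiber of $B\to\sH$ over $C$ is the open subset of $\mP(\Hom(E_{\pi(C)},J))$ formed by the surjections whose kernel is isomorphic to the rigid bundle $\sO(-a)^{\oplus\rho-1}$. These Hom spaces form a vector bundle over a dense open subset of $\sH$. So $B$ is birational both to $\sH\times\mP^i$ and to $S\times\mP^j$ for some $i,j$.
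\end{proof}

Applying this to the kernel of an equivalence, we obtain

\begin{theorem}\label{thm:hilb}
Let $X$ be a smooth projective variety with $\dim X\geq3$ and $H^1(\sO_X)=0$, and let $Y$ be any Fourier--Mukai partner of $X$. Then $Y$ is stably birational to an irreducible component of $\Hilb X$, and to an irreducible component of a moduli space of stable sheaves on $X$. These components have a common smooth open subset $\sH$ with a smooth surjection $\sH\to Y$ whose fibers are unirational.

If $X$ is a Calabi--Yau threefold, then $\sH$ parametrizes smooth connected curves, and $\sH\to Y$ is its maximal rationally connected fibration.
\end{theorem}

The last assertion holds because $\omega_Y$ is then trivial, so $Y$ is not uniruled.

\begin{corollary}
For $X$ as above, the set of stable birational types of the generically smooth components of the Hilbert scheme of subschemes of codimension at least two is a derived invariant.
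\end{corollary}

\begin{proof}
A partner $Y$ also has $H^1(\sO_Y)=0$ \cite{PS}. Its Hilbert scheme in codimension at least two is isomorphic to the moduli scheme of the corresponding ideal sheaves \cite[Lemma B.5.6]{KPS}. So the universal ideal sheaf over a smooth irreducible open subscheme is modular. Its transform to $X$ is again modular, and Proposition \ref{prop:hilb} applies. Then exchange $X$ and $Y$.
\end{proof}

\section{{\bf Linear sections and their measures}}

\noindent
{\bf (3-1)} {\it Families of partners}:
Let $V$ be a vector space of dimension $N=r+m$ with $r\geq1$. Let $G=G(r,V^*)$, with Pl\"ucker class $H$, tautological subbundle $\sL$ and function field $\mK$. We fix a projective variety $Z\subset\mP(V)$ with Gorenstein canonical singularities such that
\[
\omega_Z\simeq\sO_Z(-r),\qquad \dim Z=n+r,\quad n\geq3,\qquad \dim\Sing Z<r.
\]
Note that $m>n$. For general $L\in G$, the section $X_L=Z\cap\mP(L^\perp)$ is a smooth $n$-fold with trivial canonical bundle. From now on $X$ denotes the generic section, which is a variety over $\mK$.

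A {\it partner} of $X$ is a smooth projective geometrically connected $\mK$-variety $Y$ with a $\mK$-linear exact equivalence $D^b(X)\simeq D^b(Y)$. It has dimension $n$ and trivial canonical bundle. We say that $Y$ has {\it no multiple fibers} if, for every prime divisor $P\subset G$, it has a flat projective model over $\sO_{G,P}$ with canonical singularities and trivial canonical sheaf.

We will use the following index, studied in \cite{ELW}:
\[
\delta(X)=\gcd\{\chi(X,E)\mid E\in D^b(X)\}.
\]
It divides $\chi(E,F)=\chi(X,E^\vee\otimes F)$ for all $E$ and $F$. Hence it divides $\chi(\sO_Y,\sO_y)=\deg y$ for every closed point $y$ of a partner. In particular,
\begin{equation}\label{eqn:nopoint}
\text{if $\delta(X)\geq3$, then no partner of $X$ has a closed point of degree $1$ or $2$.}
\end{equation}

Consider the incidence varieties
\[
I=\{(z,L)\mid z\in\mP(L^\perp)\},\qquad I'=\{(\xi,L)\mid\xi\in\mP(L)\}.
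\]
For a variety $T$ over $\mP(V)$, respectively $\mP(V^*)$, we write $p\colon I_T\to T$, respectively $p\colon I'_T\to T$, for the induced Grassmann bundle. The adjunction formula gives
\begin{equation}\label{eqn:adj}
\omega_{I_T}((N-1)H)=p^*\omega_T(r),\qquad \omega_{I'_T}((N-1)H)=p^*\omega_T(m).
\end{equation}
The total space of the $X_L$ is $f\colon\sX=I_Z\to G$. We fix a generator $\Omega_Z$ of $\omega_Z(r)$ and put $\eta_\sX=p^*\Omega_Z$.

\vskip0.3cm\noindent
{\bf (3-2)} {\it A model of the partner}:
Fix a Hermitian metric on $V$. It induces metrics on the line bundles of $G$, $\mP(V)$ and $\mP(V^*)$. A top-degree form $\eta$ with values in such a bundle then defines a measure $|\eta|^2$.

\begin{proposition}\label{prop:model}
Let $Y$ be a partner without multiple fibers. There is a projective morphism $g\colon\sY\to G$ with generic fiber $Y$ such that $\sY$ has Gorenstein terminal singularities, and $\omega_\sY((N-1)H)$ has a nowhere vanishing section $\eta$ with
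\begin{equation}\label{eqn:measure}
g_*|\eta|^2=f_*|\eta_\sX|^2.
\end{equation}
\end{proposition}

\begin{proof}
Spread out $Y$, the kernel and its inverse over a dense open set $U\subset G$ over which both families are smooth. For $L\in U$, the cohomological transform is rational and preserves the Mukai pairing and the spaces $\bigoplus_{p-q=i}H^{p,q}$ \cite[\S5.2]{Hu}. So it maps $H^{n,0}(X_L)$ to $H^{n,0}(Y_L)$ and preserves $\int\Omega\wedge\overline\Omega$. This map is induced by an algebraic class, so it is an algebraic isomorphism of the Hodge line bundles over $U$. It carries $\eta_\sX$ to a form $\eta$ satisfying (\ref{eqn:measure}).

Let $\sY_0\to G$ be a smooth projective compactification of the family. Since $|\eta|^2$ has finite mass, $\eta$ has no poles on $\sY_0$. Its divisor $D$ is vertical.

Let $P\subset G$ be a prime divisor with local equation $t$. On the given model over $\sO_{G,P}$, the form $\eta$ is $t^b$ times a generator for some integer $b\geq0$. Suppose $b\geq1$. The singularities are canonical, so $\eta/t$ is regular on $\sY_0$ over the generic point of $P$. Then $|t|^{-2}g_*|\eta|^2$ is locally finite near a general point of $P$. This contradicts (\ref{eqn:measure}), since $\eta_\sX/t$ has a pole along a divisor over $P$. Hence $b=0$.

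Thus $\eta$ has order zero along the components of the special fiber. It has positive order along every exceptional divisor over $\sY_0$, so these components appear on $\sY_0$, and they are not in $D$. This means that $D$ is very exceptional over $G$. By \cite[Theorem 1.8]{Bi}, if the canonical class is relatively equivalent to an effective very exceptional divisor, then the relative minimal model program with scaling terminates and contracts that divisor. The program does not change the generic fiber, and its output is the required $\sY$.
\end{proof}

\vskip0.3cm\noindent
{\bf (3-3)} {\it Radon and Fourier transforms}:
For smooth functions $u$ on $\mP(V)$ and $v$ on $\mP(V^*)$, let $Ru(L)$ and $R'v(L)$ be their averages over $\mP(L^\perp)$ and $\mP(L)$. These $U(N)$-equivariant operators extend to distributions. We regard measures as distributions by means of the invariant volume forms. The identifications (\ref{eqn:adj}) come from $SU(N)$-equivariant ones on $I$ and $I'$. Hence, for a smooth projective variety $t\colon T\to\mP(V)$ and $\Omega\in H^0(\omega_T(r))$,
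\begin{equation}\label{eqn:radon}
(I_T\to G)_*|p^*\Omega|^2=c\,R(t_*|\Omega|^2),
\end{equation}
where $c>0$ is a universal constant. The analogous formula holds for $I'_T$ and $R'$. Writing $\mu_Z=|\Omega_Z|^2$, we have in particular $f_*|\eta_\sX|^2=c\,R\mu_Z$.

We need three analytic facts.

\begin{enumerate}[(i)]
\item {\it $R$ and $R'$ are injective.} Indeed, the average of $Ru$ over the spaces $L$ containing a vector $\xi$ is the average of $u$ over the hyperplane $\xi^\perp$. The latter transform multiplies the $j$-th spherical harmonics by a non-zero multiple of $(-1)^jj!/(j+N-2)!$ \cite{Gr}. The argument for $R'$ is the same.

\item Extend a distribution $u$ on $\mP(V)$ to the homogeneous distribution $|x|^{-2m}u$ on $V$. Its Fourier transform for the pairing $\mathrm{Re}\langle\xi,x\rangle$ has the form $|\xi|^{-2r}\hat u$, where $\hat u$ is a distribution on $\mP(V^*)$. {\it Then $Ru=c'R'\hat u$ for a constant $c'>0$.} For smooth $u$ this is Koldobsky's identity between integrals over orthogonal subspheres \cite{Ko}. The general case follows by convolution on $U(N)$.

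\item If $w$ is a homogeneous distribution and $x,\xi\neq0$, then $(x,\xi)$ lies in the wave front set of $w$ if and only if $(\xi,-x)$ lies in that of its Fourier transform \cite[Theorem 8.1.8]{Ho}.
\end{enumerate}

We write $\Sigma^\vee$ for the projective dual of a variety $\Sigma$.

\begin{proposition}\label{prop:fourier}
Let $t\colon T\to\mP(V^*)$ be a smooth projective variety and let $0\neq\Omega\in H^0(\omega_T(m))$. Suppose that $(I'_T\to G)_*|p^*\Omega|^2$ is proportional to $f_*|\eta_\sX|^2$. Then $t_*|\Omega|^2$ is proportional to $\hat\mu_Z$. In particular $\Sigma=t(T)$ depends only on $Z$. Moreover, either $\Sigma=\mP(V^*)$, or $\Sigma=Z^\vee$, or $\Sigma^\vee\subset\Sing Z$.
\end{proposition}

\begin{proof}
The proportionality follows from (\ref{eqn:radon}), (i) and (ii). So $\Sigma$ is the support of $\hat\mu_Z$.

Assume $\Sigma\neq\mP(V^*)$. Near a general point $\xi\in\Sigma$, the measure $t_*|\Omega|^2$ is a smooth positive density on the submanifold $\Sigma$. Its wave front set there consists of all non-zero conormal vectors. By (iii), every $z\in\mP(V)$ which defines a hyperplane tangent to $\Sigma$ at $\xi$ lies in $Z$, and $\xi$ belongs to the wave front set of $\mu_Z$ at $z$. If $z$ is a smooth point of $Z$, this says that the hyperplane $\xi$ is tangent to $Z$ at $z$. Hence, unless $\Sigma^\vee\subset\Sing Z$, the conormal variety of $\Sigma$ is contained in that of $Z$. Both are irreducible of dimension $N-2$, so they coincide and $\Sigma=Z^\vee$.
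\end{proof}

\section{{\bf Projective duality from an extremal ray}}

\noindent
{\bf (4-1)} {\it Planes in the Grassmannian}:
For $M\in G'=G(r-1,V^*)$, we call $\Pi_M=\{L\supset M\}\simeq\mP^m$ a {\it plane}. Let $Fl\subset G'\times G$ be the flag variety. For a variety $A$ over $G$ we put $A^+=A\times_GFl$ and $A_M=A\times_G\Pi_M$. A subvariety $\Gamma\subset G$ is {\it transverse} if a general $L\in\Gamma$ is an isolated point of $\Gamma\cap\Pi$ for a general plane $\Pi$ through $L$.

\begin{lemma}\label{lem:planes}
(1) If a closed subvariety $\Gamma\subset G$ contains the general plane through its general point, then $\Gamma=G$.

(2) If $F$ is irreducible and $F\to G$ is finite and surjective, then $F_M$ is irreducible for general $M$.
\end{lemma}

\begin{proof}
In (1), $\Gamma$ contains every plane which meets it, and any two points of $G$ are joined by a chain of planes.

In (2) we may assume that $F$ is normal and $r\geq2$. Let $F^+\to G''\to G'$ be the Stein factorization. Then $Fl\times_{G'}G''\to Fl$ is an intermediate cover of $F^+\to Fl$, so its branch locus does not dominate $G$. A non-zero effective divisor on $G'$ is ample, so its inverse image in $Fl$ dominates $G$. Therefore $G''\to G'$ has no branch divisor. By purity it is \'etale, and hence an isomorphism.
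\end{proof}

\begin{lemma}\label{lem:proj}
Let $F$ be a variety of dimension $d>0$ which is finite over $G$ with transverse image. For a general hyperplane $A\subset V^*$, the rational map
\[
\lambda\colon F\dashrightarrow G_A=G(r-1,A),\qquad L\mapsto L\cap A,
\]
is generically finite onto its image. On a smooth model $\tilde F$ resolving $\lambda$ we have $H=\lambda^*H_A+E$, where $H_A$ is the Pl\"ucker class and $E\geq0$ is the inverse image of $G(r,A)$. Moreover,
\[
H^0(\tilde F,K_{\tilde F}+(N-1)(H-E))\neq0.
\]
\end{lemma}

\begin{proof}
Transversality forces $r\geq2$. The map $L\mapsto L\cap A$ is given by a subsystem of $|H|$ with base scheme $G(r,A)$, and its fibers are open subsets of planes. This gives the first two assertions. The bundle $\Omega^d_{G_A}((N-1)H_A)$ is an exterior power of the tangent bundle, so it is globally generated. A suitable section therefore has non-zero pull-back to $\tilde F$.
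\end{proof}

The next lemma is the standard estimate of adjunction theory, which goes back to Kobayashi--Ochiai and Fujita.

\begin{lemma}\label{lem:van}
Let $\psi\colon A\to T$ be a morphism of projective varieties, where $A$ has Gorenstein canonical singularities. Let $H$ be a $\psi$-ample Cartier divisor such that $K_A+eH$ is numerically $\psi$-trivial, where $e\geq2$ is an integer.
\begin{enumerate}[(1)]
\item Suppose that $\psi$ is birational onto its image. Let $F$ be an irreducible component of maximal dimension $d>0$ of a fiber, and $\tilde F$ a resolution. Then $H^0(K_{\tilde F}+kH)=0$ for $k\leq e$.
\item If a connected component $F$ of a general fiber has dimension $d>0$, then $d\geq e-1$. Equality implies $H^d\cdot F=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relative Kawamata--Viehweg theorem gives $R^d\psi_*\sO(-kH)=0$. The functor $R^d\psi_*$ is right exact near $\psi(F)$, so $H^d(F,\sO(-kH))=0$. Now use duality and the inclusion of the direct image of $\omega_{\tilde F}$ in $\omega_F$.

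(2) By the same vanishing theorem, the polynomial $\chi(F,\sO(-kH))$ of degree $d$ equals $1$ at $k=0$ and vanishes at $k=1,\dots,e-1$.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $C$ be a projective variety with a morphism to $\mP(V)$ which is generically finite onto its image. Suppose that $I_C\to G$ is not generically finite onto its image. Then, in any factorization $I_C\to A\to G$ into a surjective and a finite morphism of varieties, $A\to G$ is birational. The same holds for $\mP(V^*)$ and $I'_C$.
\end{lemma}

\begin{proof}
The fibers of $I_C\to G$ are inverse images of linear subspaces of codimension $r$. A general one through a general point of $C$ has dimension $\max(0,\dim C-r)$ there. Hence $\dim C>r$. By Bertini's theorem, $I_C\to G$ is surjective with irreducible general fiber. For $I'_C$, replace $r$ by $m$.
\end{proof}

\vskip0.3cm\noindent
{\bf (4-2)} {\it The contraction}:
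In the rest of this section we assume $\delta(X)\geq3$, and we take $\sY$ and $\eta$ as in Proposition \ref{prop:model}. Since $K_\sY=-(N-1)H$ is not nef, there is a $K_\sY$-negative extremal contraction $\varphi\colon\sY\to T$. The class $H$ is $\varphi$-ample, so $\sY\to T\times G$ is finite. We also use the induced morphism
\[
\psi\colon\sY^+\longrightarrow T\times G'.
\]
Its fibers are the schemes $F_M$, where $F$ is a fiber of $\varphi$. The class $H$ is $\psi$-ample, and $K_{\sY^+}+mH$ is pulled back from $G'$. So Lemma \ref{lem:van} applies to $\varphi$ with $e=N-1$, and to $\psi$ with $e=m$.

\begin{proposition}\label{prop:fiber}
The contraction $\varphi$ is of fiber type, and its general fiber does not surject onto $G$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is birational. Then $\psi$ is birational onto its image. Let $F$ be a positive-dimensional fiber of $\varphi$. We first prove:

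\smallskip
$(*)$ {\it If $\dim F_M>0$, then every component $Q$ of maximal dimension of $F_M$ maps birationally onto $\Pi_M$.}
\smallskip

By Lemma \ref{lem:van}(1) and Kawamata--Viehweg vanishing, $K_{\tilde Q}+kH$ has no cohomology for $1\leq k\leq m$. Its Euler characteristic is a polynomial in $k$ of degree $\dim Q$, so $\dim Q\geq m$. Hence $\nu\colon\tilde Q\to\Pi_M$ is surjective and generically finite, say of degree $b$. The sheaf $\mathcal U=\nu_*\omega_{\tilde Q}(m+1)$ on $\mP^m$ satisfies $H^\bullet(\mathcal U(-k))=0$ for $1\leq k\leq m$. Such a sheaf is trivial \cite[Proposition 2.1]{ES}. Thus
\[
b=h^m(\mathcal U(-m-1))=h^m(\omega_{\tilde Q})=1,
\]
which proves $(*)$.

Let $F_0$ be a component of maximal dimension of $F$, and put $\Gamma=g(F_0)$. We have $H^0(K_{\tilde F_0}+(N-1)H)=0$ by Lemma \ref{lem:van}(1), so $\Gamma$ is not transverse by Lemma \ref{lem:proj}. By $(*)$, a general plane through a general $L\in\Gamma$ lies in $g(F)$. It lies in $\Gamma$, which is the only component of $g(F)$ through $L$. Hence $\Gamma=G$. By Lemma \ref{lem:planes}(2) and $(*)$, the map $F_0\to G$ is birational. This gives a $\mK$-point of $Y$, contrary to (\ref{eqn:nopoint}).

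So $\varphi$ is of fiber type. Its general fiber $F$ has Gorenstein canonical singularities and $K_F=-(N-1)H$. Suppose $g(F)=G$. Then a general $F_M$ is irreducible and normal, with canonical class $-mH$. The inverse image of a general line of $\Pi_M$ is a smooth connected curve with canonical class $-H$, so $H$ has degree two on it. Hence $F\to G$ has degree two, which again contradicts (\ref{eqn:nopoint}).
\end{proof}

From now on $F$ denotes a general fiber of $\varphi$.

\vskip0.3cm\noindent
{\bf (4-3)} {\it The transverse case}:
This case produces the dual variety.

\begin{proposition}\label{prop:W}
Suppose that $g(F)$ is transverse. Then $r\geq2$, and there is a projective variety $W\to\mP(V^*)$ with Gorenstein canonical singularities and $\omega_W\simeq\sO_W(-m)$ such that $Y$ is the generic fiber of $I'_W\to G$. The form $\eta$ is the pull-back of a generator of $\omega_W(m)$.
\end{proposition}

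\begin{proof}
We use the notation of Lemma \ref{lem:proj}, and first determine $F$. The only member of $|K_{\tilde F}+(N-1)H|$ is the discrepancy divisor of $\tilde F\to F$. By that lemma it contains $(N-1)E$. Suppose that $g(F)$ meets $G(r,A)$. By Kleiman transversality, the inverse image of $G(r,A)$ in $F$ is generically smooth of codimension $r$, and its generic points are smooth points of $F$. Its blow-up gives a divisor of discrepancy $r-1<N-1$ which has multiplicity one in $E$. This is a contradiction. So $\lambda$ is a morphism on $F$ with $\lambda^*H_A=H$, and it is finite.

Suppose that $\lambda(F)$ has codimension $c>0$. The sections in Lemma \ref{lem:proj} which come from $\bigwedge^c\mathfrak{sl}(A)$ span a space of dimension one. Hence the kernel $\mathfrak h$ of the map from $\mathfrak{sl}(A)$ onto the normal space of $\lambda(F)$ at a general point is independent of the point. Thus $\mathfrak h$ is the Lie algebra of vector fields tangent to $\lambda(F)$. It is a proper subalgebra containing the isotropy algebras of all general points of $\lambda(F)$. This is impossible, since these are distinct maximal subalgebras.

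So $\lambda$ is surjective. As $K_F=\lambda^*K_{G_A}$, it has no ramification divisor, and it is therefore an isomorphism. On $F\simeq G_A$ the bundle $\sL$ is an extension of $\sO$ by the tautological subbundle, whose $H^1$ vanishes. A splitting gives a non-zero vector $\xi\in V^*$ contained in every $L\in g(F)$. By a dimension count, $F$ maps isomorphically onto $\{L\ni\xi\}$.

We obtain a rational map $T\dashrightarrow\mP(V^*)$. Let $W$ be the normalization of its graph. The birational map $\sigma\colon I'_W\to\sY$ is a morphism, because $I'_W$ is normal and $\sY\to T\times G$ is finite. By (\ref{eqn:adj}), $\sigma^*\eta=p^*\Omega$ for a section $\Omega$ of $\omega_W(m)$. This section is regular on a resolution of $W$, since $\sY$ has canonical singularities.

Suppose that $\Omega$ vanishes along a prime divisor $D\subset W$. Then $p^{-1}D$ is $\sigma$-exceptional. Let $C$ be a component of a general fiber of $D\to T$. It is finite over $\mP(V^*)$, and $I'_C\to G$ is not generically finite onto its image. By Lemma \ref{lem:bertini}, $\sigma(I'_C)$ is birational to $G$, contrary to (\ref{eqn:nopoint}).

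Thus $\Omega$ generates $\omega_W(m)$, the variety $W$ has Gorenstein canonical singularities, and $\sigma$ is crepant. Since $Y$ is smooth, $\sigma$ is an isomorphism on generic fibers.
\end{proof}

\vskip0.3cm\noindent
{\bf (4-4)} {\it The non-transverse case}:
This case gives back the original family.

\begin{proposition}\label{prop:etale}
If $g(F)$ is not transverse, then $Y$ is birational over $\mK$ to a finite \'etale cover of $X$.
\end{proposition}

\begin{proof}
A connected component of a general fiber of $\psi$ has positive dimension and is finite over a plane $\Pi_M$. Its dimension is less than $m$, by Lemma \ref{lem:planes}(1) and Proposition \ref{prop:fiber}. By Lemma \ref{lem:van}(2), it maps isomorphically onto a hyperplane of $\Pi_M$. These hyperplanes correspond to points of $\mP(M^\perp)$, so we obtain a rational map $z\colon\sY^+\dashrightarrow\mP(V)$.

Fix a general $M$. The restrictions of $\sX$ and $\sY$ to $\Pi_M$ are in the situation of Section 3, with $(V,r,Z)$ replaced by $(M^\perp,1,Z')$, where $Z'=Z\cap\mP(M^\perp)$. The identity (\ref{eqn:measure}) persists, because it expresses the equality of the norms of the volume forms on each general fiber.

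Let $T'$ be the base of the Stein factorization of $\sY_M\to T$. Take a resolution $\tilde T\to T'$ on which $z$ is a morphism. Then $\dim\tilde T=n+1$. As before, we have a birational morphism $\sigma\colon I_{\tilde T}\to\sY_M$, and $\sigma^*\eta=p^*\Omega$ with $\Omega\in H^0(\omega_{\tilde T}(1))$. By (\ref{eqn:radon}) and the injectivity of $R$,
\[
z_*|\Omega|^2=|\Omega_{Z'}|^2.
\]
Hence $z$ maps $\tilde T$ onto $Z'$ and is generically finite. Write $\Omega=u\,z^*\Omega_{Z'}$. The local branches $u_j$ of $u$ at a general point of $Z'$ satisfy $\sum|u_j|^2=1$. Applying $\partial\bar\partial$, we see that $u$ is constant. So $\Omega$ vanishes on every ramification divisor of $z$ which dominates a divisor of $Z'$.

In particular, $z$ induces a dominant map $Y_L\dashrightarrow X_L$ for general $M\subset L$. This map does not depend on $M$. Otherwise, varying $M$ in $\mP^{r-1}$ would give rational curves through a general point of $X_L$. We thus have a generically finite dominant map $Y\dashrightarrow X$ over $\mK$. Let $Y'$ be the normalization of $X$ in the function field of $Y$. By purity, it remains to show that $Y'\to X$ has no ramification divisor.

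Suppose it has one. Let $B\subset\sY$ be the closure of its center on $Y$, and let $M$ be general. Since $I_{\tilde T}\to I_{Z'}$ is a smooth base change of $\tilde T\to Z'$, each component of $B_M$ is $\sigma(p^{-1}D)$ for a ramification divisor $D\subset\tilde T$ dominating a divisor of $Z'$. The form $\Omega$ vanishes on $D$, so $p^{-1}D$ is $\sigma$-exceptional. Apply Lemma \ref{lem:bertini} over $\Pi_M$ to the components of the general fibers of $D\to T'$. We find that a general point of $B_M$ lies on a subvariety of $B_M$ which is contracted by $\varphi$ and maps birationally onto $\Pi_M$.

Let $F_0$ be the component of the fiber of $\varphi|_B$ through a general point of $B$. It contains such a subvariety over the general plane through the image of its general point. By Lemma \ref{lem:planes}(1), $F_0\to G$ is surjective, and by Lemma \ref{lem:planes}(2) it is birational. This contradicts (\ref{eqn:nopoint}).
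\end{proof}

Propositions \ref{prop:W} and \ref{prop:etale}, together with Proposition \ref{prop:fourier}, give

\begin{theorem}\label{thm:dual}
Let $X$ be the generic linear section of $Z\subset\mP(V)$ as in (3-1), and assume $\delta(X)\geq3$. Let $Y$ be a partner of $X$ without multiple fibers. Then one of the following holds.
\begin{enumerate}
\item[(A)] $Y$ is birational to a finite \'etale cover of $X$.
\item[(B)] $r\geq2$, and $Y$ is the generic orthogonal section $W\times_{\mP(V^*)}\mP(L)$ of a projective variety $W\to\mP(V^*)$ of dimension $n+m$, with Gorenstein canonical singularities and $\omega_W\simeq\sO_W(-m)$. The image $\Sigma$ of $W$ is the support of $\hat\mu_Z$. It is either $\mP(V^*)$, or $Z^\vee$, or the projective dual of a subvariety of $\Sing Z$.
\end{enumerate}
\end{theorem}

If $Z$ is smooth, then $X_L$ is simply connected, and (A) says that $Y$ is birational to $X$. If moreover $r\geq n+2$, then $\dim W\leq N-2$, and (B) forces $\Sigma=Z^\vee$.

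\section{{\bf Reye congruences and discussions}}

\noindent
{\bf (5-1)} {\it The divisibility condition}:
Let $q\geq5$ be a power of an odd prime $\ell$. The variety $\Sym^2\mP^{q-1}\subset\mP(\Sym^2\mC^q)$ satisfies the assumptions of (3-1) with $r=q$ and $n=q-2$. Its linear sections are the Reye congruences.

\begin{lemma}\label{lem:delta}
The prime $\ell$ divides $\delta(X)$ when $Z$ is $\Sym^2\mP^{q-1}$, a Grassmannian $G(k,q)$, or the image of $\mP^{q-1}$ under the Veronese embedding of a degree dividing $q$.
\end{lemma}

\begin{proof}
In the first case we may replace $Z$ by $\mP^{q-1}\times\mP^{q-1}\to\mP(V)$. This replaces $X$ by an \'etale double cover, and pull-back doubles Euler characteristics. So we may assume that $Z$ is homogeneous.

Every coherent sheaf on $X$ extends to the Grassmann bundle $I_Z$, whose Grothendieck ring is generated by those of $Z$ and $G$. By the Koszul complex, $\delta(X)$ is the greatest common divisor of the numbers $\chi(Z,E\cdot(1-[\sO(-1)])^r)$. We compute these on the corresponding complete flag manifold. There $\sO(-r)$ is a product of $q$-th powers of line subbundles of $\sO^{\oplus q}$. The class $x$ of such a subbundle satisfies $(1-x)^q=0$, hence $x^q\equiv1$ modulo $\ell$. As $r$ is a power of $\ell$, we get $(1-[\sO(-1)])^r\equiv1-[\sO(-r)]\equiv0$ modulo $\ell$.
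\end{proof}

For $G(2,q)$, for instance, Theorem \ref{thm:dual} shows that any non-birational partner without multiple fibers comes from a variety over the Pfaffian.

\vskip0.3cm\noindent
{\bf (5-2)} {\it Uniqueness of the double covering}:
Let $X$ be the generic Reye congruence of dimension $q-2$, and $\tilde X\subset\mP^{q-1}\times\mP^{q-1}$ its double cover. Let $\Sigma\subset\mP(V^*)$ be the hypersurface of singular quadrics, which is the dual of $\Sing Z$. It is normal with $\omega_\Sigma=\sO(-m)$, and it is resolved by $U=\{(x,A)\mid Ax=0\}\subset\mP^{q-1}\times\Sigma$.

\begin{lemma}\label{lem:cover}
The smooth locus $\Sigma^\circ$ of $\Sigma$ has fundamental group $\mZ_2$. The corresponding normal double cover $\hat\Sigma$ of $\Sigma$ is locally factorial. Over a general quadric of corank three it is terminal and singular.
\end{lemma}

\begin{proof}
The variety $\Sigma^\circ$ is a bundle over $\mP^{q-1}$ whose fiber is the space of smooth quadrics in $\mP^{q-2}$. This fiber is the quotient of the simply connected space $SL(q-1)/SO(q-1)$ by a free action of $\mZ_{q-1}$. So $\pi_1(\Sigma^\circ)$ is finite cyclic, and it is dual to the torsion of $\Pic\Sigma^\circ$. The exceptional divisor of $U$ is defined by the determinant of $A$ on $\mC^q/\mC x$. Its class is $(-2,q-1)$ in $\Pic U=\mZ^2$, as in \cite{HT1} for $q=5$. Hence this torsion is $\mZ_2$.

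By classical invariant theory, the affine cone over $\hat\Sigma$ is the quotient of $\mC^q\otimes\mC^{q-1}$ by $SO(q-1)$. It is factorial, since this group is connected and semisimple. At a quadric of corank three, Luna's slice theorem identifies the transverse singularity with $(\mC^3\otimes\mC^2)/\!/SO(2)$. This is the cone over the Segre variety $\mP^2\times\mP^2$, which is terminal.
\end{proof}

\begin{theorem}\label{thm:reye}
Let $q\geq5$ be an odd prime power, and let $X$ be the generic Reye congruence of dimension $q-2$.
\begin{enumerate}[(1)]
\item If $q=5$, then $X$ has exactly two partners without multiple fibers: itself and the generic double quintic symmetroid.
\item If $q\geq7$, then $X$ is its only partner without multiple fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be such a partner. Theorem \ref{thm:dual} applies by Lemma \ref{lem:delta}.

We first note that $Y_L$ is not birational to $\tilde X_L$. The sum of the even Betti numbers is a derived invariant, and it is a birational invariant of manifolds with trivial canonical bundle \cite{Ba}. It is larger for $\tilde X_L$ than for $X_L$, since $H^2(\tilde X_L)$ contains an anti-invariant class.

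By the Lefschetz theorem $\tilde X_L$ is simply connected. So in case (A), $Y$ is birational to $X$. The birational map is an isomorphism in codimension one and $X$ has Picard number one, hence $Y\simeq X$.

Consider case (B). As in \cite[(3-4)]{HT1}, both $I'_U$ and $I_{\mP^{q-1}\times\mP^{q-1}}$ are birational over $G$ to the variety of pairs $(x,L)$ for which the map $L\to(\mC^q)^*$, $A\mapsto Ax$, is not bijective. The pull-back of $\eta_\sX$ to $I'_U$ is therefore of the form $p^*\Omega$, and Proposition \ref{prop:fourier} applies to $U$. So the image of $W$ is $\Sigma$.

Since $\dim W=N-2$, the map $W\to\Sigma$ is generically finite. Both canonical sheaves are $\sO(-m)$, so the finite part of its Stein factorization has no ramification divisor. By Lemma \ref{lem:cover}, $W$ has a crepant birational morphism onto $\Sigma$ or $\hat\Sigma$. The first possibility would make $Y$ birational to $\tilde X$, so the target is $\hat\Sigma$.

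If $q=5$, the generic section of $\hat\Sigma$ is the smooth double quintic symmetroid. The crepant birational morphism from $Y$ to it is an isomorphism. Conversely, this threefold has no multiple fibers, as the model $I'_{\hat\Sigma}$ shows. It is a partner by \cite{HT2}, whose kernel is the restriction of a sheaf on the product of the resolved ambient varieties, and so is defined over $\mK$.

If $q\geq7$, then $W\to\hat\Sigma$ is an isomorphism over a general quadric of corank three, where $\hat\Sigma$ is terminal and factorial. Such quadrics have codimension six in $\mP(V^*)$, so a general $\mP(L)\simeq\mP^{q-1}$ meets them. Hence the singular locus of $I'_W$ dominates $G$. This contradicts the smoothness of $Y$.
\end{proof}

\vskip0.3cm\noindent
{\bf (5-3)} {\it Discussions}:
The two special features of the Reye congruence have separate sources. The shift from $Z^\vee$ to $(\Sing Z)^\vee$ comes from the wave front set of $\mu_Z$ over $\Sing Z$. The covering comes from $\pi_1(\Sigma^\circ)$, and the Betti numbers force it to be non-trivial.

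Our results do not give a classification as complete as that for surfaces. Theorem \ref{thm:hilb} does not show that $Y$ itself is a moduli space of stable sheaves whose universal sheaf induces an equivalence. Theorems \ref{thm:dual} and \ref{thm:reye} concern partners defined over $\mK$ without multiple fibers, and we have not proved that every partner of a very general complex variety $X_L$ belongs to such a family. The assumption $\delta(X)\geq3$ is used only through (\ref{eqn:nopoint}), and we do not know whether it can be removed.

\end{document}
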